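\documentclass[10pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[A short proof of dispersive decay for gKdV]{A short proof of dispersive decay for the generalized Korteweg--de Vries equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the $|t|^{-\frac13}$ decay estimate of Kowalski and Shan for the generalized Korteweg--de Vries equation. The argument needs no Lorentz spaces, fractional Leibniz rules, or persistence of regularity, and it treats all powers at once. It also removes the non-critical hypotheses from their theorem: in the mass-critical case, initial data in $L^1\cap L^2$ suffice.
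\end{abstract}

\maketitle

\section{Introduction}
\noindent This note concerns the decay of real-valued solutions to the {\em generalized Korteweg--de Vries equation}
\begin{equation}\label{gKdV}\tag{gKdV}
    \begin{cases}
        \partial_t u+\partial_x^3u\pm\partial_x(u^{k+1})=0,\\
        u(0,x)=u_0(x),
    \end{cases}
\end{equation}
on $\R_t\times\R_x$, for integers $k\geq4$. The sign, $+$ (focusing) or $-$ (defocusing), matters only for the existence of global solutions.

The rescaling $u\mapsto\lambda^{\frac2k}u(\lambda^3t,\lambda x)$ maps solutions to solutions. It leaves invariant both the $\dot H^{s_k}$ norm of the data, where $s_k=\frac12-\frac2k$, and the spacetime norm
\begin{equation*}
    \|u\|_{Z}=\|u\|_{L_x^{\frac{5k}{4}}L_t^{\frac{5k}{2}}}.
\end{equation*}
For $k=4$ we have $s_k=0$, and the equation is {\em mass-critical}. Global solutions at the critical regularity were constructed by Kenig, Ponce, and Vega \cite{KPV93} for small data, and by Dodson \cite{Dodson} for large data in the defocusing mass-critical case.

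\begin{theorem}[Global well-posedness, \cite{Dodson,KPV93}]\label{gwp}
Let $k\geq4$ and $u_0\in\dot H^{s_k}(\R)$. Assume either that $\|u_0\|_{\dot H^{s_k}}$ is below a threshold $\delta_k>0$, or that $k=4$ and \eqref{gKdV} is defocusing. Then \eqref{gKdV} has a unique global solution, in the sense of the Duhamel formula, such that
\begin{equation}\label{class}
    u\in C\big(\R;\dot H^{s_k}\big),\qquad
    |\partial_x|^{s_k}\partial_xu\in L_x^\infty L_t^2(I)\ \text{ for all compact }I\subset\R,
\end{equation}
and $\|u\|_{Z}\leq C\big(\|u_0\|_{\dot H^{s_k}}\big)$.
\end{theorem}
For $k>4$, the bound in \cite{KPV93} is stated in a norm that controls $Z$ by Sobolev embedding; a formulation directly in terms of $Z$ can be found in \cite{FP}.

Solutions of the Airy equation with integrable data obey
\begin{equation}\label{airy}
    \big\|e^{-t\partial_x^3}f\big\|_{L^\infty}\lesssim|t|^{-\frac13}\|f\|_{L^1}.
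\end{equation}
We show that the solutions of Theorem \ref{gwp} obey the same estimate.

\begin{theorem}\label{main}
Fix $k\geq4$. Let $u_0\in L^1\cap\dot H^{s_k}(\R)$ satisfy the hypotheses of Theorem \ref{gwp}, and let $u$ be the corresponding solution. Then for all $t\neq0$,
\begin{equation}\label{decay}
    \|u(t)\|_{L_x^\infty}\leq C\big(\|u_0\|_{\dot H^{s_k}}\big)|t|^{-\frac13}\|u_0\|_{L^1}.
\end{equation}
More generally, \eqref{decay} holds with a constant $C(R)$ for every solution in the class \eqref{class} with $u_0\in L^1$ and $\|u_0\|_{\dot H^{s_k}}+\|u\|_Z\leq R$.
\end{theorem}

For $k\geq8$, \eqref{decay} is the estimate of Kowalski and Shan \cite[Theorem 1.2]{KS}. For $4\leq k<8$, their theorem involves the exponent $\sigma_k=\frac14-\frac{8-k}{4(k-1)}$. Since $\sigma_k<s_k<\frac14$ in this range, we have $\|u_0\|_{\dot H^{s_k}}\leq\|u_0\|_{\dot H^{1/4}}+\|u_0\|_{\dot H^{\sigma_k}}$, and the rest of their theorem follows as well.

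\begin{corollary}[\cite{KS}]
Fix $4\leq k<8$. If $u_0\in L^1\cap\dot H^{\frac14}\cap\dot H^{\sigma_k}$ satisfies the hypotheses of Theorem \ref{gwp}, then for all $t\neq0$,
\begin{equation*}
    \|u(t)\|_{L_x^\infty}\leq C\big(\|u_0\|_{\dot H^{\frac14}},\|u_0\|_{\dot H^{\sigma_k}}\big)|t|^{-\frac13}\|u_0\|_{L^1}.
\end{equation*}
\end{corollary}

Decay at the linear rate for \eqref{gKdV} goes back to Strauss \cite{Strauss}; see also \cite{HN,PV}. These works concern small data that are regular or well localized. Estimates whose constants depend only on the critical norm were obtained by Fan, Killip, Vi\c{s}an, and Zhao \cite{FKVZ} for the mass-critical nonlinear Schr\"odinger equation, by means of Strichartz estimates in Lorentz spaces. Kowalski \cite{Kowalski} carried their method to the energy-critical problem. For \eqref{gKdV}, Shan \cite{Shan} treated small data in $H^{\frac12}$, and Kowalski and Shan \cite{KS} then proved the results quoted above. Their proof rests on new Lorentz--Strichartz estimates, persistence of negative regularity, and fractional Leibniz rules in mixed norms and at the $L^1$ and $L^\infty$ endpoints.

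We replace these tools by two applications of H\"older's inequality. The nonlinearity is written as a telescoping sum of terms $G_N$ with frequency $\lesssim N$. When $k=4$, they satisfy
\begin{equation*}
    \|G_N(t)\|_{L_x^1}\lesssim\|u(t)\|_{L_x^\infty}^3\qquad\text{and}\qquad
    \|G_N\|_{L_t^{\frac43}L_x^1}\lesssim N^{-\frac34}.
\end{equation*}
In the Duhamel integral, we use the first bound near the singularity of the dispersive estimate and the second away from it. The result is their geometric mean with weights $\frac13$ and $\frac23$. This is linear in $\|u\|_{L^\infty}$ and gains $N^{-\frac12}$, which is exactly what the derivative in \eqref{gKdV} costs.

Several ingredients are borrowed. The bootstrap for $t^{\frac13}\|u(t)\|_{L^\infty}$ over finitely many time intervals follows \cite{FKVZ,KS}. A cubic bound near the singularity, and the idea of combining $L_t^\infty L_x^2$ with local smoothing in one H\"older inequality, appear in \cite{Shan}. The telescoping sum is due to Meyer \cite{Meyer}, and the optimized splitting of a singular integral to Hedberg \cite{Hedberg}. Dyadic bounds like those of Proposition \ref{envelope} are familiar from the Besov theory of \eqref{gKdV} \cite{MR,Strunk}.

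\subsection*{Notation}
Implicit constants in $\lesssim$ may depend on $k$, and those in $\lesssim_R$ also on $R$. We write $a\wedge b=\min\{a,b\}$. In a mixed norm, the variable on the right is integrated first; $x$ always ranges over $\R$, and a time interval is indicated as in $L_x^pL_t^q(I)$ or $Z(I)$.

The letters $L,M,N$ denote elements of $2^{\mathbb Z}$. Fix an even $\varphi\in C_c^\infty([-2,2])$ equal to $1$ on $[-1,1]$. Let $P_{\leq N}$ be the Fourier multiplier in $x$ with symbol $\varphi(\xi/N)$, and set $P_N=P_{\leq N}-P_{\leq N/2}$, $u_{\leq N}=P_{\leq N}u$, and $u_N=P_Nu$. By the inequalities of Minkowski and Young, these operators obey the same Bernstein inequalities on $L_x^pL_t^q$ as on $L_x^p$.

\section{Preliminaries}

\subsection{Linear estimates}
Besides \eqref{airy}, we use the dispersive estimate
\begin{equation*}
    \big\||\partial_x|^{\frac12}e^{-t\partial_x^3}f\big\|_{L^\infty}\lesssim|t|^{-\frac12}\|f\|_{L^1}
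\end{equation*}
from \cite{KPV91}. Since $\partial_x|\partial_x|^{-\frac12}P_M$ has norm $O(M^{\frac12})$ on $L^1$, summation over $M\leq N$ gives
\begin{equation}\label{disp}
    \big\|\partial_xe^{-t\partial_x^3}P_{\leq N}f\big\|_{L^\infty}\lesssim N^{\frac12}|t|^{-\frac12}\|f\|_{L^1}.
\end{equation}

We also need the classical local smoothing and maximal function estimates. If $\partial_tz+\partial_x^3z=F$ on $[0,T]\times\R$, then on this slab, uniformly in $T$,
\begin{equation}\label{kpv}
    \|z\|_{L_t^\infty L_x^2}+\|\partial_xz\|_{L_x^\infty L_t^2}+\big\||\partial_x|^{-\frac14}z\big\|_{L_x^4L_t^\infty}
    \lesssim\|z(0)\|_{L^2}+\|F\|_{L_x^{\frac54}L_t^{\frac{10}9}}.
\end{equation}
For $F=0$, see \cite[\S3]{KPV93}. The inhomogeneous estimate follows from the dual of the $L_x^5L_t^{10}$ bound proved there and the Christ--Kiselev lemma in the form \cite[Appendix B]{BP}; see also \cite{KPV00} and \cite[\S2]{FLPV}.

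\begin{lemma}\label{linear}
Let $z$ and $F$ be as above, and let $\frac4p+\frac2q\leq1$. Then
\begin{equation*}
    \|P_Nz\|_{L_x^pL_t^q}\lesssim N^{\frac12-\frac1p-\frac3q}\Big(\|P_Nz(0)\|_{L^2}+\|P_NF\|_{L_x^{\frac54}L_t^{\frac{10}9}}\Big).
\end{equation*}
\end{lemma}
\begin{proof}
The cases $(p,q)=(\infty,2)$ and $(4,\infty)$ follow from \eqref{kpv} applied to $P_Nz$. H\"older's inequality gives the segment $\frac4p+\frac2q=1$ between them, and Bernstein's inequality allows us to increase $p$.
\end{proof}

\subsection{Two elementary lemmas}
The first lemma takes the place of Lorentz spaces.

\begin{lemma}\label{hedberg}
If $0\leq f(s)\leq A^3s^{-1}$ for $0<s<t$, then
\begin{equation*}
    \int_0^t(t-s)^{-\frac12}f(s)\,ds\lesssim t^{-\frac13}A\,\|f\|_{L^{4/3}(0,t)}^{\frac23}.
\end{equation*}
\end{lemma}
\begin{proof}
We may assume that $B=\|f\|_{L^{4/3}(0,t)}$ is positive and finite. On $(0,\frac t2)$ we use $f\leq As^{-\frac13}f^{\frac23}$. By Cauchy--Schwarz, this interval contributes $\lesssim t^{-\frac12}At^{\frac16}B^{\frac23}$.

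On $(\frac t2,t)$ we use $f\leq2A^3t^{-1}$ where $t-s<\delta$, and H\"older's inequality where $t-s\geq\delta$. The contribution is $\lesssim\delta^{\frac12}A^3t^{-1}+\delta^{-\frac14}B$. Now choose $\delta^{\frac34}=tBA^{-3}$.
\end{proof}

The second is the usual subdivision of a time interval.

\begin{lemma}\label{divide}
Let $\Omega$ be a $\sigma$-finite measure space, let $g\geq0$ be measurable on $[0,T]\times\Omega$, and set $m(I)=\int_\Omega\big(\int_Ig\,dt\big)^{\frac12}d\omega$. If $m([0,T])<\infty$ and $\eta>0$, then $[0,T]$ can be divided into at most $1+\eta^{-2}m([0,T])^2$ intervals $I_j$ with $m(I_j)\leq\eta$.
\end{lemma}
\begin{proof}
By dominated convergence, $m(I)$ is continuous in the endpoints of $I$. We may therefore choose consecutive intervals with $m(I_j)=\eta$ until the remaining one has $m\leq\eta$. Minkowski's inequality gives $\sum_jm(I_j)^2\leq m([0,T])^2$, which bounds their number.
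\end{proof}

\section{Spacetime Bounds}
From now on, $u$ is a solution in the class \eqref{class} with $\|u_0\|_{\dot H^{s_k}}+\|u\|_Z\leq R$. We fix $0<T<\infty$ and take spacetime norms over $[0,T]\times\R$ unless another interval is shown. No implicit constant depends on $T$.

Define
\begin{equation*}
    G_N=(u_{\leq N})^{k+1}-(u_{\leq N/2})^{k+1}\qquad\text{and}\qquad v_N=|u_{\leq N}|+|u_{\leq N/2}|.
\end{equation*}
Then $G_N$ has Fourier support in $|\xi|\leq2(k+1)N$, and
\begin{equation}\label{pointwise}
    |G_N|\leq v_N^k|u_N|\leq v_N^{k+1}.
\end{equation}
In the space $Z$, $u_{\leq N}$ tends to $u$ as $N\to\infty$ and to $0$ as $N\to0$. Hence
\begin{equation}\label{telescope}
    u^{k+1}=\sum_NG_N\quad\text{in }L_x^rL_t^{2r}\hookrightarrow L^r_{t,x},\qquad r=\tfrac{5k}{4(k+1)}\geq1.
\end{equation}

We first show that the dyadic pieces of $u$ obey the linear estimates, with square-summable constants.

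\begin{proposition}[Spacetime bounds]\label{envelope}
There is a sequence $(a_N)$ with $\|a\|_{\ell^2}\lesssim_R1$ such that
\begin{equation}\label{dyadic}
    \|u_N\|_{L_x^pL_t^q}\lesssim N^{\frac2k-\frac1p-\frac3q}a_N\quad\text{whenever }\tfrac4p+\tfrac2q\leq1.
\end{equation}
Moreover,
\begin{equation}\label{sobolev}
    \|u\|_{L_t^\infty L_x^{k/2}}\lesssim_R1\qquad\text{and}\qquad\|u_{\leq N}\|_{L^\infty_{t,x}}\lesssim_RN^{\frac2k}.
\end{equation}
\end{proposition}
\begin{proof}
For $0\leq t\leq T$, let
\begin{equation*}
    a_N(t)=N^{s_k}\Big(\|P_Nu_0\|_{L^2}+\big\|\partial_xP_N(u^{k+1})\big\|_{L_x^{\frac54}L_t^{\frac{10}9}([0,t])}\Big).
\end{equation*}
By Lemma \ref{linear}, \eqref{dyadic} holds on $[0,t]$ with $a_N(t)$ in place of $a_N$. By \eqref{kpv}, we also have $\|u\|_{L_t^\infty\dot H^{s_k}}\lesssim\|a(T)\|_{\ell^2}$. In view of the embedding $\dot H^{s_k}\hookrightarrow L^{k/2}$ and Bernstein's inequality, it remains only to prove $\|a(T)\|_{\ell^2}\lesssim_R1$.

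For an interval $I\subset[0,T]$, \eqref{pointwise} and H\"older's inequality give
\begin{equation*}
    \|G_M\|_{L_x^{\frac54}L_t^{\frac{10}9}(I)}\lesssim\|u\|_{Z(I)}^k\|u_M\|_{L_x^\infty L_t^2(I)}.
\end{equation*}
As $P_NG_M=0$ unless $M\geq\frac N{4(k+1)}$, it follows from \eqref{telescope} that
\begin{equation}\label{forcing}
    N^{s_k}\big\|\partial_xP_N(u^{k+1})\big\|_{L_x^{\frac54}L_t^{\frac{10}9}(I)}\lesssim\|u\|_{Z(I)}^k\big(Kb(I)\big)_N,
\end{equation}
where
\begin{equation*}
    b_M(I)=M^{1+s_k}\|u_M\|_{L_x^\infty L_t^2(I)},\qquad
    (Kb)_N=\sum_{M\geq N/(4k+4)}\big(\tfrac NM\big)^{1+s_k}b_M.
\end{equation*}
The operator $K$ preserves positivity and is bounded on $\ell^2$ and $\ell^\infty$. By \eqref{class}, $b([0,T])\in\ell^\infty$, so \eqref{forcing} shows that $a(T)\in\ell^\infty$.

Let $\eta>0$. Applying Lemma \ref{divide} with $g=|u|^{\frac{5k}2}$, we divide $[0,T]$ into $J\leq C(R,\eta)$ intervals $I_j=[T_{j-1},T_j]$ with $\|u\|_{Z(I_j)}\leq\eta$. The case $(p,q)=(\infty,2)$ of \eqref{dyadic} on $[0,T_j]$ gives $b_M(I_j)\lesssim a_M(T_j)$. Thus \eqref{forcing} yields, term by term,
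\begin{equation*}
    a(T_j)\leq a(T_{j-1})+C\eta^kKa(T_j).
\end{equation*}
Fix $\eta$ so that $C\eta^kK$ has norm at most $\frac12$ on both $\ell^2$ and $\ell^\infty$. Since $a(T_j)\in\ell^\infty$, iterating this inequality gives $a(T_j)\leq\sum_{n\geq0}(C\eta^kK)^na(T_{j-1})$. Hence $\|a(T_j)\|_{\ell^2}\leq2\|a(T_{j-1})\|_{\ell^2}$, and so $\|a(T)\|_{\ell^2}\lesssim2^J\|u_0\|_{\dot H^{s_k}}$.
\end{proof}

We can now prove the two bounds on $G_N$ described in the introduction. For an interval $I\subset[0,T]$, set
\begin{equation*}
    \mu_N(I)=\Big(N^{\frac34+s_k}\|G_N\|_{L_t^{\frac43}L_x^1(I)}\Big)^{\frac23}\qquad\text{and}\qquad\mu(I)=\sum_N\mu_N(I).
\end{equation*}

\begin{proposition}[Nonlinear bounds]\label{nonlinear}
For all $N$ and all $t\in[0,T]$,
\begin{equation}\label{cubic}
    \|G_N(t)\|_{L_x^1}\lesssim_RN^{2s_k}\|v_N(t)\|_{L_x^\infty}^3.
\end{equation}
Moreover, $\mu([0,T])\lesssim_R1$.
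\end{proposition}
\begin{proof}
By \eqref{pointwise} and \eqref{sobolev},
\begin{equation*}
    \|G_N\|_{L_x^1}\leq\|v_N\|_{L_x^{k/2}}^{\frac k2}\|v_N\|_{L_x^\infty}^{\frac k2-2}\|v_N\|_{L_x^\infty}^3
    \lesssim_RN^{1-\frac4k}\|v_N\|_{L_x^\infty}^3,
\end{equation*}
which is \eqref{cubic}. Next, by \eqref{pointwise} and H\"older's inequality,
\begin{equation}\label{holder}
\begin{split}
    \|G_N\|_{L_t^{\frac43}L_x^1}
    &\leq\big\|v_N^{\frac k8}\big\|_{L_t^\infty L_x^4}\big\|v_N^{\frac{7k}8}u_N\big\|_{L_{t,x}^{\frac43}}\\
    &\leq\|v_N\|_{L_t^\infty L_x^{k/2}}^{\frac k8}\,\|v_N\|_{L_x^{\frac{7k}6}L_t^{\frac{7k}2}}^{\frac{7k}8}\,\|u_N\|_{L_x^\infty L_t^2}.
\end{split}
\end{equation}
The pair $(p,q)=(\frac{7k}6,\frac{7k}2)$ satisfies $\frac4p+\frac2q=\frac4k\leq1$ and $\frac2k-\frac1p-\frac3q=\frac2{7k}$. Let
\begin{equation*}
    c_N=\sum_{M\leq N}\big(\tfrac MN\big)^{\frac2{7k}}a_M,
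\end{equation*}
so that $a_N\leq c_N$ and, by Young's inequality, $\|c\|_{\ell^2}\lesssim_R1$. Then \eqref{dyadic} gives
\begin{equation*}
    \|v_N\|_{L_x^{\frac{7k}6}L_t^{\frac{7k}2}}\lesssim N^{\frac2{7k}}c_N\qquad\text{and}\qquad
    \|u_N\|_{L_x^\infty L_t^2}\lesssim N^{-1-s_k}c_N.
\end{equation*}
Together with \eqref{sobolev}, this bounds \eqref{holder} by $C(R)N^{-\frac34-s_k}c_N^{1+\frac{7k}8}$. Since $\frac23(1+\frac{7k}8)\geq3$, we conclude that $\mu_N([0,T])\lesssim_Rc_N^2$, which is summable.
\end{proof}

\section{Proof of dispersive decay}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{gwp}, it is enough to prove the second assertion. The symmetry $u(t,x)\mapsto u(-t,-x)$ allows us to assume $t>0$.

Let $0<t\leq T$ and let $I\subset[0,t]$ be an interval. By \eqref{cubic}, Lemma \ref{hedberg} applies to $f(s)=\mathbf 1_I(s)\|G_N(s)\|_{L^1}$ with $A=C(R)N^{\frac23s_k}\sup_{s\in I}s^{\frac13}\|v_N(s)\|_{L^\infty}$. Since $\|f\|_{L^{4/3}}^{2/3}=N^{-\frac12-\frac23s_k}\mu_N(I)$, we obtain
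\begin{equation}\label{key}
    N^{\frac12}\int_I(t-s)^{-\frac12}\|G_N(s)\|_{L^1}\,ds
    \lesssim_Rt^{-\frac13}\mu_N(I)\sup_{s\in I}s^{\frac13}\|v_N(s)\|_{L^\infty}.
\end{equation}

We do not yet know that $u(t)$ is bounded, so we damp the high frequencies in the bootstrap norm. Fix $L$, let $w_N=1\wedge(L/N)^{\frac12}$, and define
\begin{equation*}
    X(\tau)=\sup_{0\leq t\leq\tau}\,\sup_N\,w_N\,t^{\frac13}\|u_{\leq N}(t)\|_{L^\infty}.
\end{equation*}
As $\frac2k\leq\frac12$, we have $w_NN^{\frac2k}\leq L^{\frac2k}$, so $X(T)<\infty$ by \eqref{sobolev}. Also, $w_N\leq w_{N/2}$ implies
\begin{equation}\label{vX}
    w_Ns^{\frac13}\|v_N(s)\|_{L^\infty}\leq2X(s).
\end{equation}

By \eqref{telescope}, the Duhamel formula gives
\begin{equation*}
    u_{\leq M}(t)=e^{-t\partial_x^3}P_{\leq M}u_0\mp\sum_N\int_0^t\partial_xe^{-(t-s)\partial_x^3}P_{\leq M}G_N(s)\,ds.
\end{equation*}
The series converges in $L_x^\infty$, because $\partial_xe^{-(t-s)\partial_x^3}P_{\leq M}$ maps $L^r$ to $L^\infty$ uniformly in $s$ (note that $1\leq r<2$). The function $P_{\leq M}G_N$ has frequency $\lesssim M\wedge N$, and
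\begin{equation*}
    w_M(M\wedge N)^{\frac12}\leq(L\wedge N)^{\frac12}=w_NN^{\frac12}.
\end{equation*}
Therefore \eqref{airy} and \eqref{disp} yield
\begin{equation}\label{duhamel}
    w_M\|u_{\leq M}(t)\|_{L^\infty}\lesssim t^{-\frac13}\|u_0\|_{L^1}+\sum_Nw_NN^{\frac12}\int_0^t(t-s)^{-\frac12}\|G_N(s)\|_{L^1}\,ds.
\end{equation}

Let $\eta>0$. The quantity $\mu$ has the form required in Lemma \ref{divide}, with $\Omega=2^{\mathbb Z}$ and $g(t,N)=(N^{\frac34+s_k}\|G_N(t)\|_{L^1})^{\frac43}$. By Proposition \ref{nonlinear}, we can thus divide $[0,T]$ into $J\leq C(R,\eta)$ intervals $I_j=[T_{j-1},T_j]$ with $\mu(I_j)\leq\eta$. For $0<t\leq T_j$, split the integral in \eqref{duhamel} into its parts over $[0,t]\cap[0,T_{j-1}]$ and $[0,t]\cap I_j$. Applying \eqref{key} and \eqref{vX} to each part, summing in $N$, and taking the supremum over $t$ and $M$, we find
\begin{equation*}
    X(T_j)\lesssim_R\|u_0\|_{L^1}+\mu([0,T])X(T_{j-1})+\eta X(T_j).
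\end{equation*}
For $\eta=\eta(R)$ small enough, the last term can be absorbed on the left. Since $X(0)=0$ and $\mu([0,T])\lesssim_R1$, induction on $j$ gives $X(T)\leq C(R)\|u_0\|_{L^1}$, with $C(R)$ independent of $L$ and $T$.

In particular, as $w_L=1$,
\begin{equation*}
    \|u_{\leq L}(t)\|_{L^\infty}\leq C(R)\,t^{-\frac13}\|u_0\|_{L^1}\qquad\text{for all }L\text{ and all }t>0.
\end{equation*}
Since $u_{\leq L}(t)\to u(t)$ in $L^{k/2}$ as $L\to\infty$, the same bound holds for $u(t)$.
\end{proof}

\end{document}
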